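\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage{fullpage}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\E}{\mathbf{E}}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\poly}{poly}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\str}{\mathsf{Str}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\obj}{\mathcal{E}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\vb}{\boldsymbol{b}}
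\newcommand{\vc}{\boldsymbol{c}}
\newcommand{\vf}{\boldsymbol{f}}
\newcommand{\vg}{\boldsymbol{g}}
\newcommand{\vr}{\boldsymbol{r}}
\newcommand{\vs}{\boldsymbol{s}}
\newcommand{\vx}{\boldsymbol{x}}
\newcommand{\vy}{\boldsymbol{y}}
\newcommand{\vzero}{\boldsymbol{0}}
\newcommand{\mB}{\boldsymbol{B}}
\newcommand{\vftil}{\widetilde{\boldsymbol{f}}}

\begin{document}

\title{Smoothed $\ell_p$-Norm Flows via Random Subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Kyng, Peng, Sachdeva and Wang
(STOC '19) that smoothed $\ell_p$-norm flows on a graph with $m$ edges can be
computed to high accuracy in $2^{O(p^{3/2})}m^{1+O(1/\sqrt p)}$ time.
Our algorithm repeats one step: take a low-stretch spanning tree and a random
sample of the other edges, recursively find a good circulation in this
subgraph, and add it to the current flow.

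The analysis shows that sampling about a $1/k$ fraction of the edges retains
about a $1/k$ fraction of the possible improvement, in expectation. Its main
ingredient is a greedy routing that the algorithm never has to compute. We use
no expander decompositions, matrix concentration bounds, linear system solvers
or dynamic data structures. The only result we import is the construction of
low-stretch spanning trees.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Flows of minimum $\ell_p$-norm range from electrical flows at $p=2$ to maximum
flows at $p=\infty$. Iterative methods for computing them lead to objectives
that also have linear and quadratic terms. Given a graph $G=(V,E)$ with $m$
edges and edge-vertex incidence matrix $\mB$, a gradient $\vg\in\R^E$,
resistances $\vr\in\R^E_{\ge0}$ and demands $\vb\in\R^V$, the \emph{smoothed
$\ell_p$-norm flow problem} is
\begin{equation}
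\label{eq:problem}
\OPT=\min_{\mB^\top\vf=\vb}\val(\vf),
\qquad
\val(\vf)=\sum_{e\in E}\bigl(g_ef_e+r_ef_e^2+\abs{f_e}^p\bigr).
\end{equation}

Kyng, Peng, Sachdeva and Wang~\cite{KPSW19} showed that for large $p$ this
problem can be solved to high accuracy in almost-linear time. Their solver soon
led to faster algorithms for exact maximum flow~\cite{LS20}. Most of their proof
goes into building a sparse instance that approximates all three terms of the
objective, for all flows at once. The linear term is the troublesome one. To
preserve it they decompose the graph into expanders on which the projection of
$\vg$ to the cycle space is evenly spread, sample these expanders, and repair the
gradient with electrical flows.

We show that this construction can be dropped. A recursive solver only needs a
sparse subgraph that contains \emph{one} good circulation, and it only needs this
\emph{on average}. We exhibit an unbiased estimator of the optimal circulation
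that is supported on a random subgraph. Being unbiased, it has the right expected
linear term whatever $\vg$ is.

\subsection{Main Results and Applications}
\label{subsec:results}

As in~\cite{KPSW19}, the algorithm is randomized, and its running time counts
operations on real numbers, including powers. We do not analyze rounding errors.

\begin{restatable}[Smoothed $\ell_p$-norm flows]{theorem}{mainthm}
\label{thm:main}
There is an algorithm that takes $p\ge2$, an instance of
Problem~\eqref{eq:problem}, a flow $\vf^{(0)}$ with $\mB^\top\vf^{(0)}=\vb$, and
$\epsilon\in(0,1/2]$. It always stops within
$p^{O(\sqrt p)}\,m^{1+O(1/\sqrt p)}\log(1/\epsilon)$ time, and returns a flow
$\vftil$ with $\mB^\top\vftil=\vb$ and
\[
\E\bigl[\val(\vftil)-\OPT\bigr]\le\epsilon\bigl(\val(\vf^{(0)})-\OPT\bigr).
\]
\end{restatable}

For any constant $c\ge1$, take $\epsilon=m^{-2c}$. By Markov's inequality,
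$\val(\vftil)-\OPT\le m^{-c}(\val(\vf^{(0)})-\OPT)$ with probability at least
$1-m^{-c}$. The factor $\log(1/\epsilon)=O(p\,m^{1/p})$ is absorbed by the rest of
the running time. This gives the main theorem of~\cite{KPSW19} (their
Theorem~1.1) for every $p\ge 2$. That theorem has the larger factor
$2^{O(p^{3/2})}$ in place of $p^{O(\sqrt p)}$, allows a further additive error of
$1/\poly(m)$, and assumes quasi-polynomially bounded inputs. Their Theorem~1.2
follows as well.

\begin{restatable}[$\ell_p$-norm flows]{corollary}{pflows}
\label{cor:pflows}
Let $c\ge1$ be a constant. Given $p\ge2$, an unweighted graph and feasible demands
$\vb$, in $p^{O(\sqrt p)}m^{1+O(1/\sqrt p)}$ time we can find a flow $\vftil$ routing
$\vb$ that, with probability at least $1-m^{-c}$, satisfies
$\norm{\vftil}_p^p\le(1+m^{-c})\min_{\mB^\top\vf=\vb}\norm{\vf}_p^p$.
\end{restatable}

\subsection{Related Work}
\label{subsec:related}

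Iterative refinement for $\ell_p$-norms is due to Adil, Kyng, Peng and
Sachdeva~\cite{AKPS19}. Its dependence on $p$ was made polynomial
in~\cite{APS19,AS20}, and that idea accounts for our factor $p^{O(\sqrt p)}$. We
keep the outer structure of~\cite{KPSW19}, which goes back to Spielman and
Teng~\cite{ST14}: refine, pass to a tree with few extra edges, eliminate, and
recurse. The expander-based sparsifiers of~\cite{KPSW19} were extended to weighted
$p$-th powers by Adil, Bullins, Kyng and Sachdeva~\cite{ABKS21}.

A second route to almost-linear time is through the dynamic min-ratio cycle data
structure of Chen et al.~\cite{CKL22}. It gives stronger results than ours,
covering weighted $p$-th powers and small $p$~\cite{CKL22,BCK24a}. This route has
been simplified several times. For instance, van den Brand et al.~\cite{BCK24b}
work with dynamic tree cut sparsifiers, Kyng, Meierhans, Probst Gutenberg and
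Sulser~\cite{KMPS26} extract the cycles from a dynamic distance oracle, and Li and
Wice~\cite{LW26} dispense with the interior point method for maximum flow. To our
knowledge, every proof along this route still needs a multi-level dynamic graph
data structure.

Our algorithm is closest to the sampling-based Laplacian solvers. Sampling by
stretch is due to Koutis, Miller and Peng~\cite{KMP14}, and analyses in
expectation appear in~\cite{KOSZ13,CKP14}. A simplification in this spirit was
anticipated in the open questions of~\cite{KPSW19}. Henzinger, Jin, Peng and
Williamson~\cite{HJPW21} bound the number of single-cycle updates needed for
$\ell_p$-norm flows, but compute a new tree for each update. One step of our
algorithm can be seen as a large batch of such updates.

Our routing lemma is assembled from known ideas. Portals on a tree come
from~\cite{ST14}, and~\cite{KPSW19} already choose new portals each time half of the
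edges have been handled. We use the greedy spanner of Alth\"ofer et
al.~\cite{ADD93} with congested edges retired, as in Kyng, Meierhans and
Z\"ocklein~\cite{KMZ24}, who build on~\cite{CKL24}. We look at the coin of an edge
only when the greedy process wants that edge, as in the sampling lemma of Karger,
Klein and Tarjan~\cite{KKT95}. Decomposing a circulation along the cycles of a
spanner embedding is used in~\cite{CKL22}. Our contribution is to show that a tree
and a \emph{uniform} sample admit such an embedding, and that its mere existence
can replace the ultra-sparsifier of~\cite{KPSW19}.

\subsection{Overview}
\label{subsec:overview}

In this overview we ignore factors of $p^{O(1)}m^{O(1/p)}$, which include powers of
$\log m$. Iterative refinement reduces the problem to finding a circulation
$\vx$ that approximately maximizes
$\vg^\top\vx-\sum_e(r_ex_e^2+\abs{x_e}^p)$, for new values of $\vg$ and $\vr$.
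Suppose a random subgraph, made of a tree and $m/k$ other edges, retains a $1/k$
fraction of the optimum in expectation. Eliminating vertices of degree $1$ and $2$
shrinks it to $O(m/k)$ edges. So a problem of size $m$ reduces to $k$ problems of
size $m/k$. With $k=m^{1/\sqrt p}$ there are $\sqrt p$ levels, and the ignored
factors multiply to $p^{O(\sqrt p)}m^{O(1/\sqrt p)}$. This part is in
Section~\ref{sec:numerical}.

The subgraph is analyzed in Section~\ref{sec:graph}. It consists of a low-stretch
tree $T$, a uniform sample $S$, and a sample $R$ that contains each edge $e$ with
probability $\pi_e$ proportional to its stretch. Suppose each edge
$e\notin T\cup S$ closes a cycle in $T\cup S$, and let $\vc_e$ be the unit flow
around this cycle. If $\vx$ is the optimal circulation, then
\[
\vy=\vx+\sum_{e\notin T\cup S}\Bigl(\frac{\mathbf 1[e\in R]}{\pi_e}-1\Bigr)x_e\vc_e
\]
is a circulation on $T\cup S\cup R$ with mean $\vx$. Its quadratic term is small if
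the cycles have low resistance. Its $p$-th power term is small if no edge is on
more than $k$ cycles, because $\ell_p$ and $\ell_\infty$ differ by at most
$m^{1/p}$. Under these two conditions $\vy/k$ achieves a $1/k$ fraction of the
optimum. The fundamental cycles of $T$ meet the first condition but may violate
the second. The purpose of $S$ is to provide cycles that meet both.

\subsection{Open Questions}

We control the $p$-th power term through the largest flow on an edge. This is why
its weights cannot vary widely, and why the running time is almost linear only for
large $p$. Can a different sampling rule remove either restriction, and so
recover the bounds of~\cite{BCK24a} for static graphs without data structures?

\section{Preliminaries}
\label{sec:prelims}

Throughout, $p\ge2$ is the exponent and $m\ge2$ is the number of edges of the
\emph{input} graph. Neither changes during the recursion. Graphs may have loops and
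parallel edges, and a loop adds $2$ to the degree of its vertex. Each edge has an
arbitrary orientation. A \emph{circulation} is a vector $\vx\in\R^E$ with
$\mB^\top\vx=\vzero$. We take $0^0=1$.

\subsection{Smoothed $p$-norm Instances}

We allow moderate weights on the $p$-th powers, since this makes elimination exact.

\begin{definition}
An \emph{instance} $\calG=(V,E,\vg,\vr,\vs)$ is a connected graph together with
$\vg\in\R^E$, $\vr\in\R^E_{\ge0}$, and weights $s_e\ge1$ with $\sum_es_e\le m$. For
$\vx\in\R^E$ we write
\[
\norm{\vx}_{2,\vr}^2=\sum_er_ex_e^2,\qquad
\norm{\vx}_{p,\vs}^p=\sum_es_e\abs{x_e}^p,\qquad
\obj^{\calG}(\vx)=\vg^\top\vx-\norm{\vx}_{2,\vr}^2-\norm{\vx}_{p,\vs}^p.
\]
With $\vx$ ranging over circulations, let $\opt(\calG)=\max_{\vx}\obj^{\calG}(\vx)$,
and for $\vf\in\R^E$ let
$\gap^{\calG}(\vf)=\max_{\vx}\obj^{\calG}(\vf+\vx)-\obj^{\calG}(\vf)$.
\end{definition}

An instance has at most $m$ edges and $m+1$ vertices, and
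\begin{equation}
\label{eq:infty}
\norm{\vx}_\infty^p\le\norm{\vx}_{p,\vs}^p\le m\norm{\vx}_\infty^p .
\end{equation}
Restricting $\vg,\vr,\vs$ to a connected subgraph gives an instance $\calH$ with
$0\le\opt(\calH)\le\opt(\calG)$.

\subsection{Parameters}

For a sufficiently large absolute constant $C$, we set
\[
L=\lceil C\log_2(pm)\rceil,\quad
k=m^{1/\sqrt p},\quad
\kappa=\lceil kL^3\rceil,\quad
\alpha=\bigl(m\,(pL^4\kappa)^p\bigr)^{\frac1{p-1}},\quad
N=\lceil512p^2\alpha\rceil .
\]
Here $k$ is the size reduction per level, $1/\kappa$ is the basic sampling rate,
$\alpha$ is the loss from sampling, and $N$ is the number of iterations per level.
Since $\kappa\le2kL^3$ and $k\le m$, we have
$pL^4\kappa\le\alpha\le k\,(2pL^7)^2m^{2/(p-1)}$. Also $L=O(p\,m^{1/p})$, because
$\ln z\le p\,z^{1/p}$. For large $C$ it follows that
\begin{equation}
\label{eq:params}
L\ge96,\qquad pL^4\kappa\le\alpha\le2^L/4,\qquad N/k\le p^{O(1)}m^{O(1/p)}.
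\end{equation}

\subsection{Trees, Girth and Tail Bounds}

The following theorem is the one result that we use without proof.

\begin{theorem}[Low-stretch trees~\cite{AN12}]
\label{thm:AN}
Given a connected simple graph $(V,E)$ on $n\ge3$ vertices with positive edge
lengths $r_e$, one can find in $O(\abs E\log n\log\log n)$ time a spanning tree $T$
with $\sum_{e=uv\in E}\mathrm{dist}_T(u,v)/r_e=O(\abs E\log n\log\log n)$.
\end{theorem}

For a set of edges $A$, let $r(A)=\sum_{e\in A}r_e$. Given a spanning tree $T$ and
an off-tree edge $e$, the \emph{fundamental cycle} of $e$ is the unique cycle in
$T\cup\{e\}$. We denote its total resistance by $\ell_e$. The next statement
extends Theorem~\ref{thm:AN} to loops, parallel edges and zero resistances. It and
the two standard facts after it are proved in Appendix~\ref{app:prelims}.

\begin{corollary}
\label{cor:tree}
Given an instance, in $O(L^2\abs E)$ time we can find a spanning tree $T$ and
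numbers $\str(e)\ge1$ for $e\notin T$, such that $\ell_e=\str(e)\,r_e$ and
$\sum_{e\notin T}\str(e)\le L^2\abs E$.
\end{corollary}

\begin{fact}
\label{fact:girth}
A graph with $n$ vertices and more than $2n$ edges has a cycle with at most
$2\log_2n+2$ edges.
\end{fact}

\begin{fact}
\label{fact:chernoff}
Let $Z$ be a sum of independent random variables in $[0,1]$, with $\E Z\le\mu$. Then
$\Pr[Z\ge t]\le2^{-t}$ for all $t\ge6\mu$, and $(\E Z^p)^{1/p}\le6\mu+2p$.
\end{fact}

\section{Numerical Methods}
\label{sec:numerical}

This section derives Theorem~\ref{thm:main} from a single statement about random
subgraphs, Theorem~\ref{thm:sample}. Sections~\ref{subsec:refine}
and~\ref{subsec:eliminate} are versions of the corresponding steps
in~\cite{AKPS19,APS19,KPSW19}, which we prove to keep the paper self-contained.

\subsection{Iterative Refinement}
\label{subsec:refine}

We start from a scalar inequality, proved in Appendix~\ref{app:numerical}.

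\begin{lemma}
\label{lem:scalar}
Fix $a\in\R$ and let $\phi(t)=\abs a^{p-2}t^2+\abs t^p$. For all $t\in\R$,
\[
\phi(t/2)\le\abs{a+t}^p-\abs a^p-p\abs a^{p-2}at\le\phi(2pt).
\]
\end{lemma}

The \emph{residual instance} $\calG_{\vf}$ of $\calG$ at $\vf\in\R^E$ has the same
graph and the same $\vs$ as $\calG$. Its gradient is $\vg'=2\nabla\obj^{\calG}(\vf)$,
and its resistances are $r'_e=r_e+s_e\abs{f_e}^{p-2}$.

\begin{lemma}[Refinement]
\label{lem:refine}
We have $\opt(\calG_{\vf})\ge\gap^{\calG}(\vf)$. Moreover, every circulation $\vx$
satisfies
\[
\gap^{\calG}\Bigl(\vf+\frac{\vx}{8p^2}\Bigr)
\le\gap^{\calG}(\vf)-\frac{\obj^{\calG_{\vf}}(\vx)}{16p^2}.
\]
\end{lemma}

\begin{proof}
Let $h(\vx)=\norm{\vx}_{2,\vr'}^2+\norm{\vx}_{p,\vs}^p$. Expanding the squares and
applying Lemma~\ref{lem:scalar} on each edge gives
\[
\tfrac12\vg'^{\top}\vx-h(2p\vx)
\le\obj^{\calG}(\vf+\vx)-\obj^{\calG}(\vf)
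\le\tfrac12\vg'^{\top}\vx-h(\vx/2)=\obj^{\calG_{\vf}}(\vx/2).
\]
The upper bound proves the first claim. For the second, apply the lower bound to
$\vx/(8p^2)$ and use $h(\vx/(4p))\le h(\vx)/(16p^2)$.
\end{proof}

\subsection{Vertex Elimination}
\label{subsec:eliminate}

\begin{lemma}[Elimination]
\label{lem:eliminate}
Let $\calH$ be an instance consisting of a spanning tree and $t$ other edges. In
linear time we can compute an instance $\textsc{Eliminate}(\calH)$ with at most $3t$
edges, which has no edges if $t=0$ and is a single loop if $t=1$. There is a
bijection from its circulations to those of $\calH$ that preserves the objective
and can be applied in linear time.
\end{lemma}

\begin{proof}
Repeatedly delete vertices of degree $1$. Every circulation vanishes on the
deleted edges. Next, as long as some vertex of degree $2$ lies on two distinct
edges, orient these edges head to tail, negating $g_e$ if $e$ is reversed. Replace
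them by one edge whose $g$, $r$ and $s$ are the sums of theirs. A circulation takes
the same value on both edges, so this gives the bijection, and $\sum_es_e$ does not
increase.

Both operations preserve connectivity and the equation $\abs E-\abs V+1=t$. We end
with either one vertex carrying $t$ loops, or a graph of minimum degree at least
$3$. In the second case $3\abs V\le2\abs E$, so $\abs E\le3(t-1)$ and $t\ge2$.
\end{proof}

\begin{lemma}[A single loop]
\label{lem:loop}
Let $\calG$ be one loop with parameters $g,r,s$. Then
\[
x=\sign(g)\cdot\min\Bigl\{\frac{\abs g}{4r},\ \Bigl(\frac{\abs g}{4s}\Bigr)^{1/(p-1)}\Bigr\},
\]
with the first term omitted if $r=0$, satisfies $\obj^{\calG}(x)\ge\opt(\calG)/8$.
\end{lemma}

\begin{proof}
Both $rx^2$ and $s\abs x^p$ are at most $gx/4$, so $\obj^{\calG}(x)\ge gx/2$. The
optimizer $z$ has non-negative objective, so $rz^2$ and $s\abs z^p$ are at most
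$\abs{gz}$. Hence $\abs z\le4\abs x$ and $\opt(\calG)\le\abs{gz}\le4gx$.
\end{proof}

\subsection{Recursive Preconditioning}
\label{subsec:recursive}

The preconditioner is a subgraph with unchanged gradients and weights. We prove its
guarantee in Section~\ref{sec:graph}.

\begin{restatable}[Random subgraphs]{theorem}{samplethm}
\label{thm:sample}
Given an instance $\calG$ with edge set $E$, the procedure $\textsc{Sample}(\calG)$
runs in $O(L^2\abs E)$ time. It returns the restriction $\calH$ of $\calG$ to a
spanning tree and a set $F$ of other edges, such that
\begin{enumerate}
\item $\abs F\le\max\{L,\abs E/(3k)\}$, and $\abs F\le1$ if $\abs E\le3L$;
\item $\E\opt(\calH)\ge\opt(\calG)/(4\alpha)$.
\end{enumerate}
\end{restatable}

The solver is Algorithm~\ref{alg:solve}. Every call uses fresh randomness.

\begin{algorithm}[ht]
\caption{Recursive solver}
\label{alg:solve}
\begin{algorithmic}[1]
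\Procedure{Improve}{$\calG,\vf$}
\State $\calH\gets\textsc{Sample}(\calG_{\vf})$
\State $\vx\gets\textsc{Solve}(\textsc{Eliminate}(\calH))$, mapped back to $\calH$
and set to zero outside $\calH$
\State \Return $\vf+\vx/(8p^2)$
\EndProcedure
\Statex
\Procedure{Solve}{$\calG$}
\If{$\calG$ has no edges or is a single loop}
\State \Return the empty flow or the flow of Lemma~\ref{lem:loop}, respectively
\EndIf
\State $\vx\gets\vzero$
\State \textbf{repeat} $N$ times: $\vx\gets\textsc{Improve}(\calG,\vx)$
\State \Return $\vx$
\EndProcedure
\end{algorithmic}
\end{algorithm}

\begin{theorem}[Recursion]
\label{thm:recursion}
For any instance $\calG$ and any $\vf\in\R^E$, the call $\textsc{Improve}(\calG,\vf)$
takes $p^{O(\sqrt p)}m^{1+O(1/\sqrt p)}$ time. It returns $\vf'$ such that $\vf'-\vf$
is a circulation and
\[
\E\gap^{\calG}(\vf')\le(1-1/N)\gap^{\calG}(\vf).
\]
\end{theorem}

\begin{proof}
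We first bound the time. Give the initial call depth $0$. There are at most $N^j$
calls to \textsc{Improve} at depth $j$. By Theorem~\ref{thm:sample} and
Lemma~\ref{lem:eliminate}, each is on at most $\max\{3L,m/k^j\}$ edges. At depth
$d=\lceil\sqrt p\rceil$ this is $3L$, so $\abs F\le1$ and \textsc{Solve} returns
without recursing. Since $k^j\le mk$ for $j\le d$, the total time is at most
\[
\sum_{j=0}^dN^j\cdot O(L^2)\max\{3L,m/k^j\}
=O\bigl(dL^3\,mk\,(N/k)^d\bigr)
\le p^{O(\sqrt p)}m^{1+O(1/\sqrt p)},
\]
where the last step uses~\eqref{eq:params}.

We prove the bound on the gap by induction, from depth $d$ up to depth $0$. We claim
that the call to \textsc{Solve} achieves at least $1/8$ of its optimum in
expectation. If it does not recurse, this is Lemma~\ref{lem:loop}. If it does, it
starts from $\vzero$, whose gap is the optimum, and by induction it multiplies the
expected gap by at most $(1-1/N)^N\le1/2$. This proves the claim. By
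Lemma~\ref{lem:eliminate}, Theorem~\ref{thm:sample} and Lemma~\ref{lem:refine}, the
circulation $\vx$ in \textsc{Improve} therefore satisfies
\[
\E\obj^{\calG_{\vf}}(\vx)\ge\frac{\E\opt(\calH)}8
\ge\frac{\opt(\calG_{\vf})}{32\alpha}\ge\frac{\gap^{\calG}(\vf)}{32\alpha}.
\]
The second part of Lemma~\ref{lem:refine} completes the induction, as
$N\ge512p^2\alpha$.
\end{proof}

The results of Section~\ref{subsec:results} now follow.

\mainthm*

\begin{proof}
We will only add circulations to $\vf^{(0)}$, so the demands stay satisfied. If the
graph is disconnected, pick one vertex in each component and identify these
vertices. This does not change the set of circulations. The instance
$\calG=(V,E,-\vg,\vr,\mathbf 1)$ has $\gap^{\calG}(\vf)=\val(\vf)-\OPT$ for every
feasible $\vf$. Starting from $\vf^{(0)}$, call \textsc{Improve}
$N\lceil\ln(1/\epsilon)\rceil$ times. Theorem~\ref{thm:recursion} gives the
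accuracy. It also gives the running time, since
$N\le p^{O(1)}m^{O(1/\sqrt p)}$ by~\eqref{eq:params}.
\end{proof}

\pflows*

\begin{proof}
Let $\vf^{(0)}$ route $\vb$ on a spanning forest, and let $\vf^\star$ be optimal. The
flow of $\vf^{(0)}$ on a forest edge equals the net flow of $\vf^\star$ across the
cut defined by that edge, which is at most $m\norm{\vf^\star}_\infty$ in absolute
value. So $\norm{\vf^{(0)}}_p^p\le m^{p+1}\norm{\vf^\star}_p^p$. Apply
Theorem~\ref{thm:main} with $\vg=\vr=\vzero$ and $\epsilon=m^{-p-1-2c}$, and then
Markov's inequality.
\end{proof}

\section{Graph Theoretic Preconditioners}
\label{sec:graph}

It remains to prove the following theorem about Algorithm~\ref{alg:sample}.

\samplethm*

\begin{algorithm}[ht]
\caption{Sampling a subgraph (all random choices are independent)}
\label{alg:sample}
\begin{algorithmic}[1]
\Procedure{Sample}{$\calG$}
\State Compute $T$ and $\str(\cdot)$ by Corollary~\ref{cor:tree}
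\If{$\abs E\le3L$}
\State Let $F$ consist of one uniformly random off-tree edge, or be empty if there is none
\Else
\State For $i=1,\dots,L$, put each off-tree edge in $S_i$ with probability $1/\kappa$
\State Put each off-tree edge $e$ in $R$ with probability $\pi_e=\min\{1,\str(e)/\kappa\}$
\State $F\gets S\cup R$, where $S=S_1\cup\dots\cup S_L$
\State \textbf{if} $\abs F>\max\{L,\abs E/(3k)\}$ \textbf{then} $F\gets\emptyset$
\EndIf
\State \Return the restriction of $\calG$ to $T\cup F$
\EndProcedure
\end{algorithmic}
\end{algorithm}

Fix $\calG$ and $T$. The portals, cycles and circulations constructed below appear
only in the analysis.

\subsection{Portals}

Many fundamental cycles may share a tree edge. We reduce the overlap by keeping only
a part of each cycle.

\begin{lemma}
\label{lem:portals}
For every set $U$ of off-tree edges, there is a set $X$ of at most
$\abs U/(8\kappa)$ vertices, called \emph{portals}, and a \emph{segment} $W_e$ for
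each $e\in U$, such that
\begin{enumerate}
\item $W_e$ contains $e$, and is either the fundamental cycle of $e$ or a subpath of
that cycle between two distinct portals;
\item every edge lies on at most $16\kappa$ segments.
\end{enumerate}
\end{lemma}

\begin{proof}
Place a token at each end of each edge of $U$. Root $T$ and visit its vertices from
the leaves up. Whenever a vertex and its remaining descendants hold at least
$16\kappa$ tokens, make that vertex a portal and remove it along with these
descendants. There are $2\abs U$ tokens, so $\abs X\le\abs U/(8\kappa)$. Each
component of $T-X$ holds fewer than $16\kappa$ tokens, because its top vertex was not
made a portal.

If the fundamental cycle of $e$ has at most one portal, let $W_e$ be the whole cycle.
Otherwise cut the cycle at all of its portals, and let $W_e$ be the piece containing
$e$. An off-tree edge lies on at most one segment. If a tree edge lies on $W_e$, then
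it touches a component of $T-X$ that holds a token of $e$. A tree edge touches at
most one component of $T-X$, so it lies on at most $16\kappa$ segments.
\end{proof}

\subsection{Routing Through a Uniform Sample}

\begin{lemma}[Routing]
\label{lem:routing}
With probability at least $1/2$ over $S$, there are cycles $C_e$, one for each edge
$e\notin T\cup S$, such that
\begin{enumerate}
\item $e\in C_e\subseteq T\cup S\cup\{e\}$ and $r(C_e)\le L\ell_e$;
\item every edge lies on at most $5\kappa L^3$ of these cycles.
\end{enumerate}
\end{lemma}

\begin{proof}
We build the cycles in $L$ rounds. Round $i$ receives a set $U_i$ of off-tree edges
that depends only on $S_1,\dots,S_{i-1}$, and $U_1$ is the set of all off-tree edges.

\smallskip\noindent\emph{One round.}
Condition on $S_1,\dots,S_{i-1}$, and take the portals $X$ and segments $W_e$ that
Lemma~\ref{lem:portals} gives for $U_i$. We maintain a set of \emph{active} segments,
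initially empty, and regard them as the edges of a graph on $X$. Go through the edges
$e\in U_i$ in a fixed order of non-decreasing $\ell_e$.
\begin{enumerate}
\item[(a)] Suppose $W_e$ is a cycle, or its ends are joined by a path of fewer than $L$
active segments. Then $W_e$, followed by this path in the second case, is a closed walk
that traverses $e$ exactly once. Let $C_e$ be a cycle through $e$ within this walk.
Each segment of the path is now \emph{used} once more. A segment that has been used
$4\kappa L$ times is \emph{retired}, and is never active again.
\item[(b)] Otherwise, \emph{test} whether $e\in S_i$. If so, activate $W_e$. If not, put
$e$ in $U_{i+1}$.
\end{enumerate}
The choices in (a) are made by any fixed rule, so the round learns about $S_i$ only
through the tests. The walk in (a) consists of $W_e$ and fewer than $L$ segments
$W_{e'}$, each with $e'\in S_i$ and $r(W_{e'})\le\ell_{e'}\le\ell_e$. So $C_e$ has the
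first property.

\smallskip\noindent\emph{Half of the edges are settled.}
The active segments never form a cycle of $L$ or fewer segments, since the last of
them to be activated would have fallen under (a). As $L\ge2\log_2(m+1)+2$,
Fact~\ref{fact:girth} shows that at most $2\abs X\le\abs{U_i}/(4\kappa)$ segments are
active at the end. There are at most $L\abs{U_i}$ uses in total, so at most
$\abs{U_i}/(4\kappa)$ segments are retired. Hence at most $\abs{U_i}/(2\kappa)$ tests
succeed.

Whether $e$ is tested depends only on the tests of earlier edges, so it is independent
of the event $e\in S_i$. Therefore
\[
\E\abs{U_{i+1}}\le\E[\text{number of tests}]
=\kappa\cdot\E[\text{number of successful tests}]\le\abs{U_i}/2 .
\]
Over all rounds this gives $\Pr[U_{L+1}\ne\emptyset]\le m2^{-L}$. If $U_{L+1}$ is empty,
then every off-tree edge has received a cycle or belongs to $S$.

\smallskip\noindent\emph{Congestion.}
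Fix an edge $a$ and a round $i$, and condition on the earlier rounds. At most
$16\kappa$ segments $W_e$ contain $a$. By Fact~\ref{fact:chernoff} with $\mu=16$, fewer
than $L$ of them have $e\in S_i$, except with probability $2^{-L}$. Only these can be
used, each at most $4\kappa L$ times. So $a$ lies on at most
$16\kappa+4\kappa L^2\le5\kappa L^2$ cycles from this round. Summing over the rounds
gives the second property.

By a union bound, the construction fails with probability at most
$(L+1)m2^{-L}\le1/2$.
\end{proof}

\subsection{Error Analysis}

\begin{proof}[Proof of Theorem~\ref{thm:sample}]
The running time and the bounds on $\abs F$ are immediate from
Algorithm~\ref{alg:sample}. Let $\vx$ be an optimal circulation of $\calG$. Call a
random circulation $\vy$ a \emph{witness} if
\[
\E\vy=\vx,\qquad
\E\norm{\vy}_{2,\vr}^2\le\alpha\norm{\vx}_{2,\vr}^2,\qquad
\E\abs{y_a}^p\le\bigl(pL^4\kappa\norm{\vx}_\infty\bigr)^p\ \text{ for every edge }a.
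\]
By $\sum_as_a\le m$, the first inequality in~\eqref{eq:infty} and the definition of
$\alpha$, the last condition gives
$\E\norm{\vy}_{p,\vs}^p\le\alpha^{p-1}\norm{\vx}_{p,\vs}^p$. So every witness satisfies
\begin{equation}
\label{eq:witness}
\E\obj^{\calG}(\vy/\alpha)
=\frac{\vg^\top\vx}{\alpha}-\frac{\E\norm{\vy}_{2,\vr}^2}{\alpha^2}
-\frac{\E\norm{\vy}_{p,\vs}^p}{\alpha^p}
\ge\frac{\opt(\calG)}{\alpha}.
\end{equation}
In each of the two cases we find a witness supported on the sampled subgraph.

\smallskip\noindent\emph{Case $\abs E>3L$.}
Fix an outcome of $S$ for which the cycles of Lemma~\ref{lem:routing} exist. Let
$\vc_e$ send one unit of flow around $C_e$ in the direction of $e$, and let $\xi_e$ be
the indicator of $e\in R$. Define
\[
\vy=\vx+\sum_{e\notin T\cup S}\Bigl(\frac{\xi_e}{\pi_e}-1\Bigr)x_e\vc_e .
\]
This is a circulation, and $\E\vy=\vx$ over the choice of $R$. An edge
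$e\notin T\cup S$ lies on no cycle of the family except $C_e$, so
$y_e=\xi_ex_e/\pi_e$. Hence $\vy$ is supported on $T\cup S\cup R$.

The coefficients $\xi_e/\pi_e-1$ are independent, with mean $0$ and variance
$1/\pi_e-1\le\kappa/\str(e)$. Also
$\norm{\vc_e}_{2,\vr}^2=r(C_e)\le L\,\str(e)\,r_e$. Therefore
\[
\E\norm{\vy}_{2,\vr}^2
=\norm{\vx}_{2,\vr}^2+\sum_{e\notin T\cup S}\Bigl(\frac1{\pi_e}-1\Bigr)x_e^2\,r(C_e)
\le(1+\kappa L)\norm{\vx}_{2,\vr}^2\le\alpha\norm{\vx}_{2,\vr}^2 .
\]
Any edge $a$ lies on at most $5\kappa L^3$ cycles, so
\[
\abs{y_a}\le\bigl(1+5\kappa L^3+\kappa Z_a\bigr)\norm{\vx}_\infty,
\qquad\text{where}\quad
Z_a=\sum_{e:\,a\in C_e}\frac{\xi_e}{\kappa\pi_e}.
\]
The terms of $Z_a$ are independent and lie in $[0,1]$, because $\pi_e\ge1/\kappa$, and
$\E Z_a\le5L^3$. Fact~\ref{fact:chernoff} and Minkowski's inequality give
\[
(\E\abs{y_a}^p)^{1/p}\le\kappa\,(1+35L^3+2p)\norm{\vx}_\infty
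\le pL^4\kappa\norm{\vx}_\infty .
\]
So $\vy$ is a witness. By~\eqref{eq:witness} and Lemma~\ref{lem:routing}, and because
optima are never negative, the restriction of $\calG$ to $T\cup S\cup R$ has expected
optimum at least $\opt(\calG)/(2\alpha)$.

We must still account for discarding a sample that is too large. Edges join
$S\cup R$ independently, and
\[
\E\abs{S\cup R}\le\sum_{e\notin T}\frac{L+\str(e)}{\kappa}
\le\frac{2L^2\abs E}{kL^3}\le\frac{\abs E}{18k}.
\]
By Fact~\ref{fact:chernoff} and~\eqref{eq:params}, the sample is discarded with
probability at most $2^{-L}\le1/(4\alpha)$. Discarding it loses at most
$\opt(\calG)$. Hence $\E\opt(\calH)\ge\opt(\calG)/(4\alpha)$.

\smallskip\noindent\emph{Case $\abs E\le3L$.}
Let $\nu\le3L$ be the number of off-tree edges. If $\nu=0$, then $\opt(\calG)=0$.
Otherwise let $\vc_e$ send one unit of flow around the fundamental cycle of $e$, in the
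direction of $e$, so that $\vx=\sum_{e\notin T}x_e\vc_e$. When $F=\{e\}$, set
$\vy=\nu x_e\vc_e$. Then $\vy$ is supported on $T\cup F$, with $\E\vy=\vx$ and
$\norm{\vy}_\infty\le3L\norm{\vx}_\infty$. Each stretch is at most
$L^2\abs E\le3L^3$, so
\[
\E\norm{\vy}_{2,\vr}^2=\nu\sum_{e\notin T}\str(e)\,r_ex_e^2
\le9L^4\norm{\vx}_{2,\vr}^2\le\alpha\norm{\vx}_{2,\vr}^2 .
\]
So $\vy$ is a witness, and~\eqref{eq:witness} gives
$\E\opt(\calH)\ge\opt(\calG)/\alpha$.
\end{proof}

\appendix

\section{Deferred Proofs from Section~\ref{sec:prelims}}
\label{app:prelims}

\begin{proof}[Proof of Corollary~\ref{cor:tree}]
Put a maximal forest of zero-resistance edges into $T$, and contract it. The other
zero-resistance edges have $\ell_e=0$. Give them $\str(e)=1$ and set them aside. If
any edges remain, subdivide each into three equal parts and apply
Theorem~\ref{thm:AN} to the resulting simple graph. A spanning tree of that graph
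omits at most one part of each edge, and the edges with no part omitted complete $T$.
For the others set $\str(e)=\ell_e/r_e\ge1$. The omitted part of $e$ contributes
$3\str(e)-1\ge\str(e)$ to the sum in Theorem~\ref{thm:AN}, which gives the bound when
$C$ is large. The values $\ell_e$ are computed from distances to a root and lowest
common ancestors.
\end{proof}

\begin{proof}[Proof of Fact~\ref{fact:girth}]
Repeatedly delete vertices of degree at most $2$. This removes at most $2n$ edges, so
a non-empty graph of minimum degree at least $3$ remains. Let
$d=\lfloor\log_2n\rfloor+1$. From any remaining vertex there are at least $2^d>n$
non-backtracking walks with $d$ edges. Two of them end at the same vertex, and their
union contains a cycle.
\end{proof}

\begin{proof}[Proof of Fact~\ref{fact:chernoff}]
Since $4^z\le1+3z$ on $[0,1]$, independence gives $\E4^Z\le\exp(3\mu)$. For $t\ge6\mu$,
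Markov's inequality gives $\Pr[Z\ge t]\le\exp(t/2)\,4^{-t}\le2^{-t}$. In particular,
$\Pr[Z-6\mu\ge u]\le\exp(-u/2)$ for all $u\ge0$. Integrating,
$\E\max\{Z-6\mu,0\}^p\le2^p\,\Gamma(p+1)\le(2p)^p$. The moment bound follows from
Minkowski's inequality.
\end{proof}

\section{Deferred Proof from Section~\ref{sec:numerical}}
\label{app:numerical}

\begin{proof}[Proof of Lemma~\ref{lem:scalar}]
Let $D=\abs{a+t}^p-\abs a^p-p\abs a^{p-2}at$. Taylor's theorem gives
$D\le\frac{p^2}2t^2(\abs a+\abs t)^{p-2}$. We have
$\abs a+\abs t\le\max\{\frac p{p-1}\abs a,\ p\abs t\}$ and $(\frac p{p-1})^{p-2}\le3$.
Hence $D\le\frac32\abs a^{p-2}(pt)^2+\abs{pt}^p\le\phi(2pt)$.

For the lower bound, let $u=t/2$. The function $z\mapsto z^{p/2}$ is convex and
superadditive on $[0,\infty)$, so
\[
\abs{a+2u}^p+\abs a^p\ge2\bigl((a+u)^2+u^2\bigr)^{p/2}\ge2\abs{a+u}^p+2\abs u^p .
\]
Its tangent at $z=a^2$ gives $\abs{a+u}^p\ge\abs a^p+\frac p2\abs a^{p-2}(2au+u^2)$.
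Combining the two inequalities, $D\ge p\abs a^{p-2}u^2+2\abs u^p\ge\phi(u)$.
\end{proof}

\end{document}
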